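\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\begin{document}

\title[Undecidability of the one-particle spectral gap]
{Undecidability of the spectral gap for one-particle Hamiltonians with skew-shift coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We show that no algorithm decides whether a nearest-neighbour tight-binding Hamiltonian on $\Z^3$ has a spectral gap at zero energy, when its matrix elements are rational linear combinations of phases $e^{2\pi i\theta p}$ with $p$ an integer polynomial of degree at most two. The frequency $\theta$ may be any fixed Diophantine number, and the number of orbitals per site is fixed. The Hamiltonians are built from $q$-Weyl operators which run a two-counter machine. A gap opens if the machine halts. Otherwise the spectrum accumulates at zero.

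\section{Introduction}

The spectral gap decides whether a lattice system is an insulator. For non-interacting fermions with the Fermi level at zero, the question is whether $0$ lies outside the spectrum of a one-particle Hamiltonian
\begin{align}\label{H}
(H\psi)(r)=\sum_{|e|\le 1}h_e(r)\,\psi(r+e),\qquad \psi\in\ell^2(\Z^3;\C^d).
\end{align}
We consider self-adjoint operators (\ref{H}) in which every entry of the $d\times d$ matrices $h_e(r)$ is a finite sum
\begin{align}\label{coef}
\sum_j a_j\,q^{p_j(r)},\qquad a_j\in\Q,\quad p_j\in\Z[r_1,r_2,r_3],\quad q=e^{2\pi i\theta}.
\end{align}
Once $\theta$ is fixed, such an operator is specified by finitely many integers. Constant $p_j$ give periodic models. Linear $p_j$ give quasi-periodic ones, such as the Hofstadter model \cite{Hof76}, and quadratic $p_j$ give models of skew-shift type. See \cite{BGS01,Dam17} for their spectral theory.

Cubitt, Perez-Garcia and Wolf \cite{CPW22} proved that the spectral gap is undecidable for quantum spin systems in two dimensions. Their theorem has been extended to spin chains \cite{BCLP20}, to rotationally symmetric interactions \cite{CL24} and to the bulk gap \cite{Xu26}. These constructions store a computation in the many-body Hilbert space. In \cite[Sec.~1.3]{CPW22} the authors point to the Hofstadter butterfly and ask whether the phenomenon can also appear in quantum Hall systems. For a single particle, gaps cannot be certified if the operator is accessible only through queries of its matrix elements \cite{CRH19}, whereas the spectrum of a model of finite local complexity can be computed to any precision \cite{HMT24}. Neither result says whether the presence of a gap can be decided from a formula like (\ref{coef}).

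Our main result, Theorem \ref{th:main}, is that it cannot. This holds with $\deg p_j\le2$, with a fixed $d$, and for every Diophantine $\theta$, the golden mean for instance. We know of no earlier undecidability theorem for the gap of one-particle Hamiltonians with trigonometric polynomial coefficients. The case of linear phases, which includes uniform magnetic fields, is not settled here.

Two features of the class (\ref{coef}) have to be overcome. First, a coefficient cannot single out a line such as $x_1=0$, so a particle cannot test a counter for zero. We let the particle guess, and record its wrong guesses in the momentum along the remaining direction. Second, every local environment recurs approximately all over the lattice. A halting computation produces only a tiny energy shift, and we must show that this shift removes $0$ from the spectrum in spite of all the near resonances. This is a small denominator problem, which we solve by a similarity transformation.

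Several ingredients are borrowed. The undecidable problem is that of Minsky \cite{Min61,Min67}. Verifying many zero tests through their sum is the controlling counter technique of \cite{CO21}. The estimate for products of small denominators goes back to Siegel \cite{Sie42}, and conjugation by a weight is in the spirit of Combes and Thomas \cite{CT73}.

Section \ref{sec:op} attaches an operator $A$ to a counter program and states when it is invertible. Section \ref{sec:sd} treats the small denominators and constructs the weight. Section \ref{sec:inv} proves the criterion for $A$. In Section \ref{sec:ham} we pass to Hamiltonians and prove the main theorem. Section \ref{sec:dis} summarizes the result and lists the remaining cases. Appendix \ref{app} contains Siegel's inequality in the form that we need.

\section{$q$-Weyl operators and counter programs}\label{sec:op}

We write $\N=\{0,1,2,\ldots\}$ and $\T=\{z\in\C:|z|=1\}$. From now on $\theta$ is Diophantine, that is, there are $0<\gamma\le1$ and an integer $\tau\ge1$ such that
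\begin{align}\label{dio}
|1-q^n|\ge\gamma|n|^{-\tau}\qquad(n\in\Z\setminus\{0\}).
\end{align}
We set $\nu=3(1+4\tau+2\tau^2)$. The index $i$ takes the values $1,2$.

\subsection{Two representations}

Consider unitary operators $X,Z_0,Y_i,U_i,Z_i$ with the relations
\begin{align}\label{rel}
XZ_0=qZ_0X,\qquad Y_iU_i=qU_iY_i,\qquad XZ_i=Y_iZ_iX,\qquad Z_iU_i=Z_0U_iZ_i,
\end{align}
all other pairs being commutative. Thus there are three $q$-Weyl pairs, which are coupled by $Z_1$ and $Z_2$.

We use two representations on $\ell^2(\Z\times\Z^2)$, whose bases we denote by $|t,x\rangle$ and $|c,x)$. In both of them $Y_i$ is the multiplication by $q^{x_i}$, and $U_i$ increases $x_i$ by one. The other generators act by
\begin{align}
\pi_Z:&\quad X|t,x\rangle=|t-1,x\rangle,\quad Z_0|t,x\rangle=q^t|t,x\rangle,\quad Z_i|t,x\rangle=q^{tx_i}|t,x\rangle,\label{piz}\\
\pi_X:&\quad X|c,x)=q^c|c,x),\quad Z_0|c,x)=|c+1,x),\quad Z_i|c,x)=|c+x_i,x).\label{pix}
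\end{align}
For the pair $X,Z_0$ these are the standard coordinate and momentum representations, named as in \cite[Sec.~2.1]{KMY23}. Our Hamiltonians live in $\pi_Z$, where all the generators are local. Operators are understood in $\pi_Z$ unless $\pi_X$ is written. Let $\mathcal A$ be the $C^*$-algebra that they generate.

\begin{lemma}\label{le:state}
There is a state $\omega$ on $\mathcal A$ such that $\omega(g)=(0,0|\pi_X(g)|0,0)$ for every monomial $g$ in the generators and their inverses.
\end{lemma}

\begin{proof}
Put $v_n=n^{-1/2}\sum_{t=1}^n|t,0\rangle$. By (\ref{rel}) we may write $g=q^jZ_0^bU_1^{m_1}U_2^{m_2}h$, where $h$ is a monomial in $X,Y_i,Z_i$ and their inverses. We have $\pi_X(h)|0,0)=|0,0)$ and $\|hv_n-v_n\|\to0$. Since $q$ is not a root of unity, $\langle v_n,gv_n\rangle$ tends to $q^j$ if $b=m_1=m_2=0$, and to $0$ otherwise. This limit equals $(0,0|\pi_X(g)|0,0)$. The monomials span a dense subspace of $\mathcal A$, so the vector states of $v_n$ converge on $\mathcal A$ to the required state.
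\end{proof}

The operators $X,Y_1,Y_2$ commute. We identify a bounded Borel function $f$ of $p=(\xi,y_1,y_2)=(\xi,y)\in\T^3$ with the operator $f(X,Y_1,Y_2)$. Let $U_i$ and $Z_i$ act on $\T^3$ by
\begin{align}\label{act}
U_i:\ y_i\mapsto qy_i,\qquad Z_i:\ \xi\mapsto\xi y_i,
\end{align}
leaving the other coordinates unchanged. By (\ref{rel}), every product $g$ of the operators $U_i^{\pm1},Z_i$ satisfies
\begin{align}\label{cov}
f\,g=g\,(f\circ g).
\end{align}
For $x\in\Z^2$ we abbreviate $q^xy=(q^{x_1}y_1,q^{x_2}y_2)$.

\subsection{Counter programs}

A \emph{program} is a finite directed graph with $E\ge1$ edges and two distinct marked vertices $\vin$ and $\vout$. Each edge $e$ carries an operation and a finite set of blocked values,
\begin{align*}
g_e\in\{1,\,U_1^{\pm1},\,U_2^{\pm1},\,Z_1,\,Z_2\},\qquad B_e\subset\{1,2\}\times\Z .
\end{align*}
We require that $(i,0)\in B_e$ whenever $g_e=U_i^{-1}$.

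By a \emph{path} we mean a directed walk $w=(e_1,\ldots,e_n)$ from $\vin$ to $\vout$, and we put $|w|=n\ge1$. A path is executed on two counters $x=(x_1,x_2)$ starting from $x=0$. The operation $U_i^{\pm1}$ changes $x_i$ by $\pm1$. The operation $Z_i$ leaves $x$ unchanged and is called a \emph{test} of $x_i$. After the last edge we always append one test of each counter. Let $x^{(k)}$ be the value of $x$ after $k$ edges.

A path is \emph{legal} if no edge $e$ is entered at a moment when $x_i=j$ for some $(i,j)\in B_e$. Along a legal path $x$ stays in $\N^2$. A path is \emph{accepting} if it is legal and each of its tests, including the appended ones, finds the tested counter equal to zero.

To an edge and to a path we attach
\begin{align}
d_e(y)&=\prod_{(i,j)\in B_e}\frac{|1-q^{-j}y_i|}{2},\label{de}\\
d_w(y)&=\prod_{k=1}^{n}d_{e_k}\bigl(q^{x^{(k-1)}}y\bigr),\qquad g_w=Z_1Z_2\,g_{e_n}\cdots g_{e_1}.\label{dw}
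\end{align}
All the factors in (\ref{de}) lie in $[0,1]$, and $d_e^2$ is a Laurent polynomial in $y_1,y_2,q$ with rational coefficients. The factor $|1-y_i|$ that accompanies $U_i^{-1}$ keeps the subspace $x_i\ge0$ invariant, in the same way as the $q$-oscillator module is cut out of a $q$-Weyl module (see \cite[Sec.~2.1]{KMY23}).

Note that $d_w(1,1)>0$ exactly when $w$ is legal. By (\ref{rel}), $Z_i$ commutes with $U_1^{x_1}U_2^{x_2}$ when $x_i=0$. An accepting path ends at $x=0$, so
\begin{align}\label{acc}
w\ \text{accepting}\quad\Longrightarrow\quad g_w\ \text{is a product of at most $|w|+2$ factors $Z_1,Z_2$.}
\end{align}

\subsection{The operator $A$}

Let $0<\epsilon,\rho<1$. Define an operator $W$ and an operator-valued matrix $M$, indexed by the vertices of the program, by
\begin{align}
W&=(1-X)+\sum_i(1-Y_i)+\epsilon\sum_i(1-Z_i),\label{W}\\
M_{v'v}&=\frac{\rho}{E}\sum_{e:\,v\to v'}g_e\,d_e^{2\nu}.\label{M}
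\end{align}
Since $\|M\|\le\rho$, the operator $1-M$ is invertible. Set
\begin{align}\label{A}
A=W+Z_1Z_2\bigl[(1-M)^{-1}\bigr]_{\vout,\vin}
=W+\sum_w b_w\,g_w\,d_w^{2\nu},\qquad b_w=(\rho/E)^{|w|}.
\end{align}
The second expression follows from (\ref{cov}), and the sum runs over all paths. There are at most $E^n$ paths with $n$ edges, hence
\begin{align}\label{bsum}
\sum_{|w|=n}b_w\le\rho^n.
\end{align}

\begin{theorem}\label{th:A}
There are rational numbers $0<\epsilon,\rho<1$, depending only on $\gamma$ and $\tau$, such that the following holds for every program.

(i) If the program has an accepting path, then $A$ is invertible.

(ii) If it has none, then $A$ is injective but not bounded below.
\end{theorem}

The proof occupies the next two sections. Its idea is visible in $\pi_X$. The vector $|0,0)$ is annihilated by $W$. A legal path adds the values of its tested counters to $c$, and $c$ can never decrease afterwards. Therefore only accepting paths can shift the eigenvalue $0$. The work lies in controlling the rest of the spectrum.

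\section{Small denominators}\label{sec:sd}

Fix a program and a number $0<\mu\le1$. Define functions $R_0,R\ge0$ on $\T^3$ by
\begin{align}\label{R}
R_0(p)^2=|1-\xi|^2+|1-y_1|^2+|1-y_2|^2,\qquad R^2=\mu+R_0^2 .
\end{align}
We have $\mu\le R^2\le13$.

\subsection{Chains}

We allow two kinds of \emph{moves} from a point $p=(\xi,y)$, and give each of them a length.
\begin{itemize}
\item A \emph{slide} is $p\to Z_ip$. Its length is $R(p)^2$.
\item A \emph{jump} is $p\to g_wp$, where $w$ is a non-accepting path with $d_w(y)>0$. Its length is $(|w|+2)/d_w(y)$, which is at least $1$.
\end{itemize}
A \emph{chain} is a finite sequence of consecutive moves. Its length is the sum of the lengths of its moves. The following lemma says that a short chain containing a jump cannot have both ends close to $(1,1,1)$.

\begin{lemma}\label{le:sep}
There is $C_0\ge1$, depending only on $\gamma$ and $\tau$, such that every chain from $p$ to $p'$ which has length $\ell$ and contains a jump satisfies
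\begin{align}\label{sep}
\min\bigl(R(p)^{-1},R(p')^{-1}\bigr)\le C_0\,\ell^{\nu}.
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=\max(R(p),R(p'))$, $p=(\xi,y)$ and $p'=(\xi',y')$. We have $\ell\ge1$. If $\sigma\ge\frac{\gamma}{2}\ell^{-\tau}$, then (\ref{sep}) holds with $C_0=2/\gamma$. So assume
\begin{align}\label{small}
\sigma<\tfrac{\gamma}{2}\,\ell^{-\tau}\le\tfrac{1}{2\ell}.
\end{align}
Break every jump into its single operations, including the appended tests. There are at most $\ell$ of these in the whole chain. At every stage the last two coordinates are $q^my$, where $m\in\Z^2$ is the net displacement of the counters since the start of the chain. Clearly $|m_i|\le\ell$.

\emph{Step 1.} Suppose that an edge $e$ is entered at a stage when $m_i=j$ for some $(i,j)\in B_e$. Then the value of $d_w$ for that jump contains the factor $|1-y_i|/2\le\sigma/2$. The length of the jump is thus at least $2/\sigma>\ell$, which is impossible. Consequently $m$ stays in $\N^2$.

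The first jump starts at $m=0$, so its path is legal. As it is not accepting, one of its tests $Z_i$ is made at a stage with $m_i\ge1$.

\emph{Step 2.} At a stage with $m\ne0$, choose $i$ with $m_i\neq0$. Then (\ref{dio}) and (\ref{small}) give
\begin{align*}
R\ge|1-q^{m_i}y_i|\ge\gamma\ell^{-\tau}-\sigma\ge\tfrac{\gamma}{2}\ell^{-\tau}.
\end{align*}
Hence at most $4\gamma^{-2}\ell^{1+2\tau}$ slides are made with $m\ne0$. Together with the tests inside the jumps, this makes at most
\begin{align*}
J=5\gamma^{-2}\ell^{1+2\tau}
\end{align*}
operations. Each of them multiplies the first coordinate by some $q^{m_i}y_i$. By Step 1 their total factor is $q^c\zeta$, where $c$ is an integer and
\begin{align}\label{czeta}
1\le c\le J\ell,\qquad |1-\zeta|\le J\sigma .
\end{align}

\emph{Step 3.} The remaining slides are made with $m=0$. They form at most $\ell+1\le2\ell$ runs of consecutive slides. Each such slide multiplies the first coordinate by $y_1$ or $y_2$, and so moves it by at most $\sigma$.

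Put $\kappa=\sigma^{1/3}$ and $I=\{z\in\T:|1-z|<\kappa\}$. A slide which starts with its first coordinate outside $I$ has length at least $\kappa^2$. All such slides in a run therefore move that coordinate by at most $\sigma\ell/\kappa^2=\ell\kappa$ in total. If some slides of the run start in $I$, then the net displacement between the first and the last of their starting points is at most $2\kappa$. Outside this stretch, only one slide starts in $I$. Thus the net displacement in one run is at most
\begin{align*}
\ell\kappa+2\kappa+\sigma\le4\ell\kappa .
\end{align*}
The total factor $\zeta'$ of all the runs consequently satisfies $|1-\zeta'|\le8\ell^2\kappa$.

\emph{Step 4.} We have $\xi'=\xi q^c\zeta\zeta'$ and $|1-\xi|,|1-\xi'|\le\sigma\le\kappa$. From (\ref{dio}) and (\ref{czeta}) we get
\begin{align*}
\gamma(J\ell)^{-\tau}\le|1-q^c|\le2\sigma+J\sigma+8\ell^2\kappa\le15\gamma^{-2}\ell^{1+2\tau}\kappa .
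\end{align*}
Hence $\kappa$ is at least $\ell^{-(1+4\tau+2\tau^2)}$ times a positive constant depending only on $\gamma$ and $\tau$. Since $\sigma=\kappa^3$, this proves (\ref{sep}).
\end{proof}

\subsection{The weight}

Put $L=(2^\nu C_0)^2$. For a chain $\Gamma$ let
\begin{align}\label{wt}
\Pi(\Gamma)=\prod_{\text{moves}}(1+\text{length of the move}),\qquad
\mathrm{wt}(\Gamma)=\Pi(\Gamma)^{-2\nu}\prod_{\text{jumps }p'\to p''}\frac{1}{L\,R(p')R(p'')}.
\end{align}
Define $\phi(p)$ as the supremum of $\mathrm{wt}(\Gamma)$ over all chains starting at $p$. The empty chain is included and has weight $1$. There are countably many sequences of moves, and each gives a continuous function of $p$ on an open set. So $\phi$ is a Borel function.

\begin{proposition}\label{pr:phi}
For all $p=(\xi,y)\in\T^3$ and all non-accepting paths $w$,
\begin{align}
&1\le\phi(p)\le R(p)/\mu,\label{phi1}\\
&\phi(Z_ip)\le\bigl(1+R(p)^2\bigr)^{2\nu}\phi(p),\label{phi2}\\
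&d_w(y)^{2\nu}\,\phi(g_wp)\le L\,(2|w|+4)^{2\nu}\,R(p)\,R(g_wp)\,\phi(p).\label{phi3}
\end{align}
\end{proposition}

\begin{proof}
A chain without jumps has weight at most $1\le R(p)/\mu$. Let $\Gamma$ start at $p$ and have the jumps $p_k'\to p_k''$ for $1\le k\le n$, in this order.

The points $p_1',\ldots,p_n'$ cut out $n-1$ consecutive subchains. Each contains a jump, and the product of their lengths is at most $\Pi(\Gamma)$. By Lemma \ref{le:sep}, the numbers $R(p_k')^{-1}$ and these lengths satisfy the hypothesis of Lemma \ref{le:siegel} in Appendix \ref{app}. Since $R^{-1}\le\mu^{-1/2}$, we obtain
\begin{align*}
\prod_{k=1}^n\frac1{R(p_k')}\le\mu^{-1/2}(2^\nu C_0)^{n-1}\Pi(\Gamma)^\nu .
\end{align*}
The same argument for the points $p,p_1'',\ldots,p_n''$ gives
\begin{align*}
\frac1{R(p)}\prod_{k=1}^n\frac1{R(p_k'')}\le\mu^{-1/2}(2^\nu C_0)^{n}\Pi(\Gamma)^\nu .
\end{align*}
Multiplying the two inequalities, we find $\mathrm{wt}(\Gamma)\le R(p)/\mu$. This proves (\ref{phi1}).

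The weight is multiplicative under concatenation. Placing the slide $p\to Z_ip$ in front of the chains starting at $Z_ip$ gives (\ref{phi2}).

The inequality (\ref{phi3}) is trivial if $d_w(y)=0$. Otherwise we place the jump $p\to g_wp$ in front, and use that its length $\ell$ satisfies $d_w(y)(1+\ell)\le2|w|+4$.
\end{proof}

\section{Invertibility of $A$}\label{sec:inv}

\subsection{A lower bound for the real part}

Put $C_1=14^{2\nu}$. We choose rational numbers $0<\epsilon,\rho<1$, first $\epsilon$ and then $\rho$, such that
\begin{align}\label{choice}
\epsilon C_1^2\le\frac1{16},\qquad
\sum_{n\ge1}\rho^n(n+2)^2C_1^{2n+4}\le\epsilon,\qquad
L\sum_{n\ge1}\rho^n(2n+4)^{2\nu}\le\frac1{16}.
\end{align}
These conditions involve only $\gamma$ and $\tau$. For $s\ge0$, consider the continuous non-negative functions
\begin{align}\label{VG}
V=\sum_{w\ \text{accepting}}b_w\,d_w^{2\nu},\qquad G=s+V+R_0^2
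\end{align}
on $\T^3$.

\begin{proposition}\label{pr:re}
Suppose that $\min G>0$, and let $\phi$ be the weight for $\mu=\min(1,\min G)$. Then
\begin{align}\label{re}
\re\bigl\langle\psi,\phi(A+s)\phi^{-1}\psi\bigr\rangle\ge\tfrac14\langle\psi,G\psi\rangle
\end{align}
for all $\psi\in\ell^2(\Z^3)$. In particular, $A+s$ is invertible.
\end{proposition}

\begin{proof}
By (\ref{phi1}), the operators $\phi$ and $\phi^{-1}$ are bounded. We estimate the terms of (\ref{A}) separately.

\emph{The terms with $X$ and $Y_i$.} They commute with $\phi$, and their real part is $\frac12R_0^2$.

\emph{The terms $1-Z_i$.} By (\ref{cov}) we have $T_i:=\phi Z_i\phi^{-1}=Z_i\lambda_i$, where $\lambda_i=(\phi\circ Z_i)/\phi$. From (\ref{phi2}), $R^2\le13$ and the convexity of $u\mapsto(1+u)^{4\nu}$ we get
\begin{align*}
\|T_i\|\le C_1,\qquad \lambda_i^2\le1+C_1^2R^2 .
\end{align*}
Put $\Delta=\sum_i\|(1-T_i)\psi\|^2$. The identity
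\begin{align*}
2\re\langle\psi,(1-T_i)\psi\rangle=\|(1-T_i)\psi\|^2+\|\psi\|^2-\|\lambda_i\psi\|^2
\end{align*}
and the first condition in (\ref{choice}) yield
\begin{align}\label{est1}
\epsilon\sum_i\re\langle\psi,(1-T_i)\psi\rangle\ge\frac\epsilon2\Delta-\frac1{16}\|R\psi\|^2 .
\end{align}

\emph{Accepting paths.} By (\ref{acc}), $T_w:=\phi g_w\phi^{-1}$ is a product $T_{i_1}\cdots T_{i_k}$ with $k\le|w|+2$. Since $1-T_w=\sum_{j=1}^kT_{i_1}\cdots T_{i_{j-1}}(1-T_{i_j})$, we have
\begin{align*}
\|(1-T_w)\psi\|^2\le(|w|+2)^2C_1^{2|w|+4}\Delta .
\end{align*}
The operator $h=d_w^{\nu}$ is a function of $Y_1,Y_2$. It commutes with $\phi$ and $T_w$, and $0\le h\le1$. Therefore
\begin{align*}
\re\langle\psi,T_wh^2\psi\rangle=\|h\psi\|^2-\re\langle h\psi,h(1-T_w)\psi\rangle
\ge\tfrac12\|h\psi\|^2-\tfrac12\|(1-T_w)\psi\|^2 .
\end{align*}
Summing with the help of (\ref{bsum}) and the second condition in (\ref{choice}), we obtain
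\begin{align}\label{est2}
\sum_{w\ \text{accepting}}b_w\re\bigl\langle\psi,\phi g_wd_w^{2\nu}\phi^{-1}\psi\bigr\rangle
\ge\frac12\langle\psi,V\psi\rangle-\frac\epsilon2\Delta .
\end{align}

\emph{Non-accepting paths.} By (\ref{cov}),
\begin{align*}
\phi g_wd_w^{2\nu}\phi^{-1}=R\,g_w\,f_w\,R,\qquad
f_w=\frac{d_w^{2\nu}\,(\phi\circ g_w)}{R\,(R\circ g_w)\,\phi}.
\end{align*}
The inequality (\ref{phi3}) says that $0\le f_w\le L(2|w|+4)^{2\nu}$. So (\ref{bsum}) and the third condition in (\ref{choice}) give
\begin{align}\label{est3}
\sum_{w\ \text{non-accepting}}b_w\bigl|\bigl\langle\psi,\phi g_wd_w^{2\nu}\phi^{-1}\psi\bigr\rangle\bigr|
\le\frac1{16}\|R\psi\|^2 .
\end{align}

When we add the four contributions and $s\|\psi\|^2$, the terms with $\Delta$ cancel. The left side of (\ref{re}) is therefore at least $\frac12\langle\psi,G\psi\rangle-\frac18\|R\psi\|^2$. Since $R^2=\mu+R_0^2\le2G$, we get (\ref{re}).

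Finally, $G\ge\mu>0$. By (\ref{re}), both $\phi(A+s)\phi^{-1}$ and its adjoint are bounded below. Hence this operator is invertible, and so is $A+s$.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

We take $\epsilon$ and $\rho$ as in (\ref{choice}).

(i) The function $R_0$ vanishes only at $(1,1,1)$. An accepting path $w$ is legal, so $d_w(1,1)>0$, and $V$ is positive at that point. Thus $\min G>0$ already for $s=0$, and Proposition \ref{pr:re} shows that $A$ is invertible.

(ii) Now $V=0$. By Proposition \ref{pr:re}, $A+s$ is invertible for every $s>0$.

We first show that $A$ is not bounded below. In the representation $\pi_X$, let $\mathcal S$ be the closed span of the vectors $|c,x)$ with $c\ge1$ and $x\in\N^2$. It is invariant under $X,Y_i,Z_i$. It is also invariant under each $g_ed_e^{2\nu}$, because $d_e$ vanishes at $x_i=0$ when $g_e=U_i^{-1}$. Hence $\pi_X(A)\mathcal S\subset\mathcal S$.

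The vector $|0,0)$ is annihilated by $W$, and by $g_wd_w^{2\nu}$ if $w$ is illegal. If $w$ is legal, then $g_wd_w^{2\nu}$ sends it to a multiple of $|c,x)$, where $x\in\N^2$ and $c$ is the sum of the tested values. As $w$ is not accepting, $c\ge1$. Thus $\pi_X(A)|0,0)\in\mathcal S$.

Each power of $A$ is an absolutely convergent series of monomials. Lemma \ref{le:state} therefore gives $\omega(A^n)=0$ for all $n\ge1$. It follows that
\begin{align}\label{pole}
\omega\bigl((A+s)^{-1}\bigr)=1/s
\end{align}
for $s>\|A\|$. Both sides are real analytic on $(0,\infty)$, so (\ref{pole}) holds for all $s>0$. In particular $\|(A+s)^{-1}\|\ge1/s$. Hence there are unit vectors $\psi_s$ with $\|(A+s)\psi_s\|\le2s$, and $\|A\psi_s\|\le3s$ tends to $0$ with $s$.

It remains to show that $A$ is injective. Let $A\chi=0$ and $0<s\le1$, so that $\mu=s$. For $\psi=\phi\chi$, the left side of (\ref{re}) equals $s\|\psi\|^2$. Therefore
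\begin{align*}
\|R_0\psi\|^2\le3s\|\psi\|^2 .
\end{align*}
Let $P_s$ be the indicator function of $\{R_0^2\le6s\}$. Since $6s\|(1-P_s)\psi\|^2\le\|R_0\psi\|^2$, we deduce $\|R_0\psi\|^2\le6s\|P_s\psi\|^2$. By (\ref{phi1}), we have $\phi\ge1$ everywhere and $\phi^2\le7/s$ on the support of $P_s$. Consequently
\begin{align*}
\|R_0\chi\|^2\le42\,\|P_s\chi\|^2 .
\end{align*}
As $s\to0$, the projection $P_s$ converges strongly to the projection onto $\ker R_0$. This kernel is zero, because the shift $X$ in (\ref{piz}) has no eigenvectors. Hence $R_0\chi=0$, and so $\chi=0$. \qed

\section{Nearest-neighbour Hamiltonians}\label{sec:ham}

\subsection{A program with an input}

A two-counter machine has finitely many states, among them an initial and a halting state. Every state other than the halting one carries one of the following instructions.
\begin{itemize}
\item[(a)] Add $1$ to $x_i$ and go to the state $v'$.
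\item[(b)] If $x_i=0$, go to $v'$. Otherwise subtract $1$ from $x_i$ and go to $v''$.
\end{itemize}
We use Minsky's theorem \cite{Min61}, \cite[Ch.~14]{Min67} in the following form. There is a two-counter machine for which the set
\begin{align*}
\mathcal K=\{n\in\N:\ \text{the machine halts when started with }x=(n,0)\}
\end{align*}
is recursively enumerable but not recursive. We fix such a machine.

For $n\in\N$ we define a program $\mathcal P_n$. Its vertices are the states of the machine and a new vertex $\vin$. The halting state serves as $\vout$. The edges are as follows, with $B_e$ empty unless it is specified.
\begin{itemize}
\item An instruction (a) gives an edge to $v'$ with $g_e=U_i$.
\item An instruction (b) gives an edge to $v'$ with $g_e=Z_i$, and an edge to $v''$ with $g_e=U_i^{-1}$ and $B_e=\{(i,0)\}$.
\item At $\vout$ there is, for each $i$, a loop with $g_e=U_i^{-1}$ and $B_e=\{(i,0)\}$.
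\item At $\vin$ there is a loop with $g_e=U_1$ and $B_e=\{(1,n)\}$.
\item From $\vin$ to the initial state there is an edge with $g_e=1$ and $B_e=\{(1,j):0\le j<n\}$.
\end{itemize}
A legal path leaves $\vin$ with $x=(n,0)$. If the path is accepting, it then follows the run of the machine until it reaches $\vout$. Conversely, a halting run extends to an accepting path, since the loops at $\vout$ can empty the counters. Thus
\begin{align}\label{K}
\mathcal P_n\ \text{has an accepting path}\quad\Longleftrightarrow\quad n\in\mathcal K .
\end{align}
Only the two sets $B_e$ in the last two items depend on $n$.

\subsection{The Hamiltonian $H_n$}

Let $v$ be the number of vertices of $\mathcal P_n$, and let $\mathbf e_\vin,\mathbf e_\vout\in\C^v$ be the basis vectors of the marked vertices. Take $W$ and $M$ from (\ref{W}) and (\ref{M}) for the program $\mathcal P_n$, with $\epsilon$ and $\rho$ as in Theorem \ref{th:A}. Set
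\begin{align}\label{Hn}
D_n=\begin{pmatrix}W&-Z_1Z_2\,\mathbf e_\vout^{\,T}\\ \mathbf e_\vin&1-M\end{pmatrix},\qquad
H_n=\begin{pmatrix}0&D_n^*\\ D_n&0\end{pmatrix}.
\end{align}
The operator $H_n$ is self-adjoint on $\ell^2(\Z^3;\C^d)$, where $d=2v+2$ does not depend on $n$. Its norm is bounded uniformly in $n$.

Each term in (\ref{Hn}) contains at most one of the shifts $X^{\pm1},U_i^{\pm1}$. By (\ref{piz}), the other factors are rational combinations of powers of $q$, $q^{x_i}$ and $q^{tx_i}$. So $H_n$ has the form (\ref{H})--(\ref{coef}) with $r=(t,x_1,x_2)$ and $\deg p_j\le2$. Its coefficients $a_j$ and $p_j$ are computable from $n$.

\begin{theorem}\label{th:main}
Let $\theta$ be Diophantine.

(i) If $n\in\mathcal K$, then $0\notin\spec H_n$.

(ii) If $n\notin\mathcal K$, then $0$ is an accumulation point of $\spec H_n$.

Consequently no algorithm decides whether a Hamiltonian (\ref{H})--(\ref{coef}) with this $\theta$, this $d$ and $\deg p_j\le2$ has a spectral gap at zero. This remains true under the promise that $0$ is not an isolated point of the spectrum.
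\end{theorem}

\begin{proof}
By (\ref{A}), the Schur complement of $1-M$ in $D_n$ is $A$. Hence $D_n$ is the product of $A\oplus(1-M)$ with invertible operators on the left and on the right.

If $n\in\mathcal K$, then $D_n$ is invertible by (\ref{K}) and Theorem \ref{th:A}(i). So $H_n$ is invertible.

If $n\notin\mathcal K$, then $D_n$ is injective but not bounded below, by Theorem \ref{th:A}(ii). Thus $0$ belongs to $\spec D_n^*D_n$ without being an eigenvalue. It is therefore an accumulation point of this spectrum. As $H_n^2=D_n^*D_n\oplus D_nD_n^*$, it is also an accumulation point of $\spec H_n$.

An algorithm for the gap would now decide membership in $\mathcal K$, which is impossible.
\end{proof}

\begin{corollary}\label{co:size}
Let $\theta$ be Diophantine and computable. There is no computable function $f:\N\to\Q_{>0}$ such that $\operatorname{dist}(0,\spec H_n)\ge f(n)$ for all $n\in\mathcal K$.
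\end{corollary}

\begin{proof}
Suppose that $f$ exists. By Theorem \ref{th:main}, we have $n\notin\mathcal K$ exactly when $\|H_n\psi\|<f(n)\|\psi\|$ for some finitely supported $\psi$ with entries in $\Q+\sqrt{-1}\,\Q$. Such a $\psi$ can be searched for. So the complement of $\mathcal K$ is recursively enumerable, and $\mathcal K$ is recursive, a contradiction.
\end{proof}

\section{Discussion}\label{sec:dis}

\subsection{Summary}

We have shown that the spectral gap problem is undecidable for non-interacting particles whose hopping amplitudes are trigonometric polynomials in a single fixed frequency. Table \ref{tab} places the result among the other cases of (\ref{H})--(\ref{coef}). Its first two rows are classical. In those cases the Bloch transform reduces the question to the existence of a zero of a Laurent polynomial with algebraic coefficients on $\T^3$, and this is decidable by Tarski's theorem \cite{Tar51}.

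\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c}
$\theta$ & $\deg p_j$ & coefficients & gap at zero\\ \hline
rational & any & periodic & decidable\\
$q$ algebraic & $0$ & constant & decidable\\
Diophantine & $\le1$ & quasi-periodic & not settled here\\
Diophantine & $\le2$ & skew-shift & undecidable (Theorem \ref{th:main})
\end{tabular}
\end{center}
\caption{The spectral gap problem for (\ref{H})--(\ref{coef}).}
\label{tab}
\end{table}

\subsection{On the remaining cases}

The quadratic phases enter only through $Z_i=q^{tx_i}$. These operators add a counter to the momentum $c$, and this is what makes a wrong guess irreversible in Lemma \ref{le:sep}. With linear phases, the generators act on the torus of phases by translations, and we have no substitute for this step. The question of \cite{CPW22} for a uniform magnetic field therefore remains open.

Our construction uses two lattice directions for the counters and a third for $c$. It does not cover the class (\ref{coef}) on $\Z$ or $\Z^2$, nor scalar Schr\"odinger operators. The Diophantine condition is used in Lemma \ref{le:sep}, and we do not know whether Theorem \ref{th:main} holds for Liouville frequencies.

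\appendix

\section{Siegel's inequality}\label{app}

The following is a version of the small denominator lemma in \cite{Sie42}.

\begin{lemma}\label{le:siegel}
Let $C\ge1$, $r_0,\ldots,r_n>0$ and $\ell_1,\ldots,\ell_n>0$. Suppose that
\begin{align}\label{hyp}
\min(r_j,r_k)\le C(\ell_{j+1}+\cdots+\ell_k)^\nu\qquad(0\le j<k\le n).
\end{align}
Then
\begin{align*}
r_0r_1\cdots r_n\le\Bigl(\max_kr_k\Bigr)\prod_{k=1}^n\bigl(2^\nu C\ell_k^\nu\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Choose $k$ such that $r_k$ is smallest. Deleting $r_k$ does not change the maximum.

If $k=0$, then $r_0\le C\ell_1^\nu$ by (\ref{hyp}). We delete $r_0$ and $\ell_1$ and apply the induction hypothesis. The case $k=n$ is symmetric.

If $0<k<n$, then $r_k\le C\min(\ell_k,\ell_{k+1})^\nu$. Delete $r_k$, and replace $\ell_k,\ell_{k+1}$ by their sum. This preserves (\ref{hyp}). Since $\min(\ell_k,\ell_{k+1})(\ell_k+\ell_{k+1})\le2\ell_k\ell_{k+1}$, we have
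\begin{align*}
r_k\cdot2^\nu C(\ell_k+\ell_{k+1})^\nu\le\bigl(2^\nu C\ell_k^\nu\bigr)\bigl(2^\nu C\ell_{k+1}^\nu\bigr).
\end{align*}
The induction hypothesis now gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLP20}
J.~Bausch, T.~S.~Cubitt, A.~Lucia and D.~Perez-Garcia,
Undecidability of the spectral gap in one dimension,
Phys. Rev. X {\bf 10} (2020) 031038.

\bibitem{BGS01}
J.~Bourgain, M.~Goldstein and W.~Schlag,
Anderson localization for Schr\"odinger operators on $\Z$ with potentials given by the skew-shift,
Commun. Math. Phys. {\bf 220} (2001) 583--621.

\bibitem{CL24}
L.~Castilla-Castellano and A.~Lucia,
Undecidability of the spectral gap in rotationally symmetric Hamiltonians,
arXiv:2410.13589.

\bibitem{CRH19}
M.~J.~Colbrook, B.~Roman and A.~C.~Hansen,
How to compute spectra with error control,
Phys. Rev. Lett. {\bf 122} (2019) 250201.

\bibitem{CT73}
J.~M.~Combes and L.~Thomas,
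Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,
Commun. Math. Phys. {\bf 34} (1973) 251--270.

\bibitem{CPW22}
T.~S.~Cubitt, D.~Perez-Garcia and M.~M.~Wolf,
Undecidability of the spectral gap,
Forum Math. Pi {\bf 10} (2022) e14, arXiv:1502.04573.

\bibitem{CO21}
W.~Czerwi\'nski and \L.~Orlikowski,
Reachability in vector addition systems is Ackermann-complete,
Proceedings of FOCS 2021, 1229--1240.

\bibitem{Dam17}
D.~Damanik,
Schr\"odinger operators with dynamically defined potentials,
Ergodic Theory Dynam. Systems {\bf 37} (2017) 1681--1764.

\bibitem{HMT24}
P.~Hege, M.~Moscolari and S.~Teufel,
Computing the spectrum and pseudospectrum of infinite-volume operators from local patches,
arXiv:2403.19055.

\bibitem{Hof76}
D.~R.~Hofstadter,
Energy levels and wave functions of Bloch electrons in rational and irrational magnetic fields,
Phys. Rev. B {\bf 14} (1976) 2239--2249.

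\bibitem{KMY23}
A.~Kuniba, S.~Matsuike and A.~Yoneyama,
New solutions to the tetrahedron equation associated with quantized six-vertex models,
Commun. Math. Phys. {\bf 401} (2023) 3247--3276.

\bibitem{Min61}
M.~L.~Minsky,
Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines,
Ann. of Math. {\bf 74} (1961) 437--455.

\bibitem{Min67}
M.~L.~Minsky,
{\it Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Sie42}
C.~L.~Siegel,
Iteration of analytic functions,
Ann. of Math. {\bf 43} (1942) 607--612.

\bibitem{Tar51}
A.~Tarski,
{\it A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

\bibitem{Xu26}
X.~Xu, M.~Sch\"otz, J.~Wang, V.~Magron, I.~Klep, O.~Fawzi and M.-O.~Renou,
The bulk spectral gap is certifiable from above but uncomputable from below,
arXiv:2606.03836.

\end{thebibliography}

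\end{document}
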